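\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Short Proof for Intermediate Singular Values]
{A Short Proof of the Upper Bound for\\ Intermediate Singular Values of Random Matrices}
\author{Claude}
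\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ random matrix whose entries are independent,
centered, of unit variance, and uniformly anti-concentrated. Fernandez and
Polavarapu proved that
\[
  \PP\left(s_{n+1-l}(A)>Ct\frac l{\sqrt n}\right)\le\exp(-c\min\{tl,n\})
\]
for $t\ge1$ and $1\le l\le(1-\delta)n$. We give a short, self-contained proof.
It builds orthogonal approximate null vectors one column at a time, and uses
no nets, no distance theorem, and no lower bound on any singular value. The
constants are explicit. The argument applies to every matrix with independent
isotropic columns whose marginals have comparable $L^1$ and $L^2$ norms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $s_1(A)\ge\cdots\ge s_n(A)$ for the singular values of a real
$n\times n$ matrix $A$. The inequality $s_{n+1-l}(A)\le\theta$ says that
$\|Ax\|_2\le\theta\|x\|_2$ on some subspace of dimension $l$. When $\theta$ is
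small, a linear system with matrix $A$ is then unstable in $l$ independent
directions. For a random matrix with independent standardized entries, the
Marchenko--Pastur law suggests that this happens at
$\theta\asymp l/\sqrt n$.

\medskip\noindent
Szarek~\cite{Szarek90} established this scale for Gaussian matrices. For
$l=1$ and i.i.d.\ subgaussian entries, the upper bound is due to Rudelson and
Vershynin~\cite{RV08}. Nguyen and Vu~\cite{NV18} obtained an exponential tail,
and Tatarko~\cite{Tatarko18} obtained a polynomial tail for i.i.d.\ entries of
finite variance. Wei~\cite{Wei17} treated all $l$, for i.i.d.\ subgaussian
entries subject to a bound on their concentration function. The closest work
is that of Fernandez and Polavarapu~\cite{FP26}, who removed the assumptions
of subgaussian tails and identical distribution. The purpose of this paper is
to give an elementary proof of their theorem.

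\subsection*{Main result}

Fix $a>0$ and $b\in(0,1)$. The hypotheses of \cite{FP26} on each entry $\xi$
are
\[
  \textnormal{(A1)}\quad \EE\xi=0,\quad \EE\xi^2=1,
  \qquad\qquad
  \textnormal{(A2)}\quad \sup_{z\in\R}\PP(|\xi-z|<a)\le b.
\]

\begin{theorem}[{Fernandez--Polavarapu \cite[Theorem~1.1]{FP26}}]
\label{thm:main}
Suppose that the entries of a real $n\times n$ matrix $A$ are independent and
satisfy \textnormal{(A1)--(A2)}, and let $\delta\in(0,1)$. Then, for all
$t\ge1$ and all integers $1\le l\le(1-\delta)n$,
\begin{equation}\label{eq:main}
  \PP\left(s_{n+1-l}(A)>Ct\frac l{\sqrt n}\right)\le\exp(-c\min\{tl,n\}),
\end{equation}
where $c,C>0$ depend only on $a,b,\delta$.
\end{theorem}

\noindent
Our proof needs only two properties of a column $X$. For some $\mu\in(0,1]$
and all $v\in\R^n$,
\[
  \textnormal{(C1)}\quad \EE\langle X,v\rangle^2\le\|v\|_2^2,
  \qquad\qquad
  \textnormal{(C2)}\quad \EE|\langle X,v\rangle|\ge\mu\|v\|_2.
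\]
Lemma~\ref{lem:entries} derives them from (A1)--(A2) with $\mu=a(1-b)/4$.
Theorem~\ref{thm:main} is therefore contained in the next statement.

\begin{theorem}[Independent columns]\label{thm:columns}
Suppose that the columns of a real $n\times n$ matrix $A$ are independent and
satisfy \textnormal{(C1)--(C2)}, and let $\delta\in(0,1)$. Then
\eqref{eq:main} holds for all $t\ge1$ and all integers
$1\le l\le(1-\delta)n$, with
\[
  C=\frac{1000}{\mu^3\sqrt\delta},\qquad c=\frac\delta2.
\]
\end{theorem}

\subsection*{Consequences}

The coordinates within a column may now be dependent. For instance, by
H\"older's inequality, an isotropic vector with
$\EE\langle X,v\rangle^4\le L\|v\|_2^4$ satisfies (C1)--(C2) with
$\mu=L^{-1/2}$. This covers isotropic log-concave columns, with an absolute
constant $\mu$. The rectangular upper bound of \cite{FP26} extends in the same
way.

\begin{corollary}[Rectangular matrices]\label{cor:rectangular}
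Let $W$ be an $N\times n$ matrix, $N\ge n$, with independent columns
satisfying \textnormal{(C1)--(C2)} in $\R^N$. Let $\delta\in(0,1)$ and
$1\le l\le n$, and assume that $d:=N-n+l\le(1-\delta)N$. Then, with $c,C$ as
in Theorem~\ref{thm:columns}, for all $t\ge1$,
\[
  \PP\left(s_{n+1-l}(W)>3Ct\bigl(\sqrt{N+1}-\sqrt{n-l+1}\bigr)\right)
  \le\exp(-c\min\{td,N\}).
\]
\end{corollary}

\noindent
The matching lower bounds in the corollaries of \cite{FP26} come from
\cite{DF24}. They are not part of Theorem~\ref{thm:main}, and we do not
reprove them.

\subsection*{Comparison with earlier proofs}

The proofs in \cite{Wei17,FP26} remove a block of order $l$ columns and study
the pseudoinverse $B$ of what remains. They bound $\|Bx\|_2$ from below on a
whole subspace by a net argument. This requires an exponential small-ball
estimate at each net point, and upper bounds on both the operator norm and the
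Hilbert--Schmidt norm of $B$. In \cite{FP26} these are supplied by the
Kolmogorov--Rogozin and Talagrand inequalities, the rectangular invertibility
theorem of~\cite{DF24}, and the distance theorem of~\cite{Fernandez24}, with
separate arguments below and above $l\asymp\log n$. The net is that of
Livshyts~\cite{Livshyts21}.

\medskip\noindent
We use none of these results, and we never need an upper bound on $B$. Our
inputs are basic linear algebra and the inequalities of Markov, Jensen, and
H\"older.

\subsection*{Proof strategy}

Let $m$ be a large multiple of $tl$. Approximate the $j$-th column $X_j$ by
least squares, using coefficient vectors from a subspace of codimension $m$.
This gives a vector $z_j=e_j-B_jX_j$ with $Az_j=P_jX_j$. Here $B_j$ is a
pseudoinverse, $P_j$ is a projection of rank about $m$, and both are
independent of $X_j$. If $\|B_j\|_{HS}^2\gtrsim n/m$, then with constant
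probability $\|Az_j\|_2/\|z_j\|_2\lesssim m/\sqrt n$.

\medskip\noindent
Two observations turn this into a proof. First, the subspace can be chosen so
that $z_j$ is orthogonal to $z_1,\dots,z_{j-1}$. It then suffices that a fixed
proportion of the $m$ trials succeed, which fails with probability
exponentially small in $m$. Second, all the lower bounds on $\|B_j\|_{HS}$
follow from a single lower bound on $\tr(I+\eta^{-2}A^TA)^{-1}$, with
$\eta\asymp m/\sqrt n$. That bound needs only second moments and the
inequality of arithmetic and geometric means.

\medskip\noindent
Several ingredients are borrowed. The least-squares test vector is that of
Rudelson and Vershynin~\cite{RV08}, and the use of a block of order $tl$
columns is due to Wei~\cite{Wei17}. Our trace bound is a regularized relative
of the lower bounds on $\|B\|_{HS}$ in \cite{Wei17,FP26}; the first of these
uses an inequality of means, and the second conditions on the columns outside
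a block. The Schur complement formula in its proof is standard in work on the
Marchenko--Pastur law, see for example \cite{CMS13}. Orthogonalizing against
earlier vectors is the deflation step of numerical linear algebra. Conditions
such as (C2) belong to the small-ball method of Koltchinskii and
Mendelson~\cite{KM15}. The use of short columns when $l\asymp n$ comes
from~\cite{FP26}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains three short lemmas.
Section~\ref{sec:edge} proves the estimate near the lower edge.
Section~\ref{sec:bulk} handles the bulk and deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing assumptions and notation}

From now on $A$ is an $n\times n$ matrix with independent columns
$X_1,\dots,X_n$ satisfying (C1)--(C2). It need not be invertible. We write
$[n]=\{1,\dots,n\}$, $e_j$ for the coordinate vectors, and $\|\cdot\|_{HS}$
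for the Hilbert--Schmidt norm. The positive semidefinite order is denoted by
$\preceq$; inversion reverses it on positive definite matrices. Condition (C1)
says that $\EE XX^T\preceq I$, so $\EE X^TRX\le\tr R$ for deterministic
$R\succeq0$. Set
\[
  \cN(\theta):=\#\{i\in[n]:s_i(A)\le\theta\},
\]
so that $s_{n+1-l}(A)\le\theta$ if and only if $\cN(\theta)\ge l$.

Let $M^+$ denote the Moore--Penrose pseudoinverse of an $n\times n$ matrix
$M$. It is a Borel function of $M$, its range is $(\ker M)^\perp$, and its
nonzero singular values are the reciprocals of those of $M$. The matrix
$I-MM^+$ is an orthogonal projection of rank $n-\rank M$. Separating zero from
nonzero singular values gives, for $\eta>0$,
\begin{equation}\label{eq:pseudo}
  \tr(I+\eta^{-2}MM^T)^{-1}
  =\sum_{i=1}^n\frac{\eta^2}{\eta^2+s_i(M)^2}
  \le\|I-MM^+\|_{HS}^2+\eta^2\|M^+\|_{HS}^2.
\end{equation}

\subsection{First-moment estimates}

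The first lemma is a standard symmetrization argument.

\begin{lemma}[From entries to columns]\label{lem:entries}
If $X=(\xi_1,\dots,\xi_n)$ has independent coordinates satisfying
\textnormal{(A1)--(A2)}, then $X$ satisfies \textnormal{(C1)--(C2)} with
$\mu=a(1-b)/4$.
\end{lemma}

\begin{proof}
Condition (A1) gives (C1). Let $X'=(\xi_i')$ be an independent copy of $X$,
and put $d_i:=|\xi_i-\xi_i'|$. Conditioning on $\xi_i'$ and using (A2) gives
$\EE d_i\ge a(1-b)$. The vector $X-X'$ has the law of $(\varepsilon_id_i)_i$,
where the $\varepsilon_i$ are uniform signs, independent of each other and of
$X,X'$. By the triangle inequality and Jensen's inequality,
\[
  2\,\EE|\langle X,v\rangle|
  \ge\EE\Bigl|\sum_i\varepsilon_id_iv_i\Bigr|
  \ge\EE|Z|,
  \qquad Z:=\sum_i\varepsilon_i(\EE d_i)v_i.
\]
Expanding the fourth power gives $\EE Z^4\le3(\EE Z^2)^2$, and H\"older's
inequality gives $\EE Z^2\le(\EE|Z|)^{2/3}(\EE Z^4)^{1/3}$. Hence
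$\EE|Z|\ge(\EE Z^2/3)^{1/2}\ge a(1-b)\|v\|_2/2$.
\end{proof}

The next lemma, of Paley--Zygmund type, is the only place where (C2) is used.

\begin{lemma}[A single trial]\label{lem:trial}
Let $X$ satisfy \textnormal{(C1)--(C2)}, and let $B,P$ be deterministic
$n\times n$ matrices. Then the event
\[
  \cS:=\bigl\{\mu\|B\|_{HS}\|PX\|_2\le2\|P\|_{HS}\|BX\|_2\bigr\}
\]
has probability at least $\mu^2/4$.
\end{lemma}

\begin{proof}
If $B=0$ or $P=0$, the event is certain. Otherwise, rescale so that
$\|B\|_{HS}=\|P\|_{HS}=1$. By (C1), $\EE\|BX\|_2^2\le1$ and
$\EE\|PX\|_2\le1$. If $b_1,\dots,b_n$ are the rows of $B$, then convexity of
the norm and (C2) give
\[
  \EE\|BX\|_2\ge\Bigl(\sum_k\bigl(\EE|\langle X,b_k\rangle|\bigr)^2\Bigr)^{1/2}
  \ge\mu.
\]
The variable $2\|BX\|_2-\mu\|PX\|_2$ is negative outside $\cS$. By
Cauchy--Schwarz,
\[
  \mu\le\EE\bigl[2\|BX\|_2-\mu\|PX\|_2\bigr]
  \le2\,\EE\bigl[\|BX\|_2\one_{\cS}\bigr]
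  \le2\,\PP(\cS)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Counting small singular values}

We use the following form of Ky Fan's variational principle.

\begin{lemma}[Orthogonal test vectors]\label{lem:count}
If $z_1,\dots,z_k\in\R^n$ are nonzero and pairwise orthogonal, then for every
$\theta>0$,
\[
  \cN(\theta)\ge\sum_{j=1}^k
  \max\left\{0,\,1-\frac{\|Az_j\|_2^2}{\theta^2\|z_j\|_2^2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $A^TA$ for the interval
$[0,\theta^2]$. Then
$\cN(\theta)=\tr\Pi\ge\sum_j\langle\Pi z_j,z_j\rangle/\|z_j\|_2^2$. Now use
$\Pi\succeq0$ and $\Pi\succeq I-\theta^{-2}A^TA$.
\end{proof}

\section{The Lower-Edge Estimate}\label{sec:edge}

This section contains the main argument.

\begin{proposition}[Lower-edge estimate]\label{prop:edge}
For all integers $1\le l\le m\le n/12$,
\[
  \PP\left(s_{n+1-l}(A)>\frac{28}{\mu}\frac m{\sqrt n}\right)
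  \le2^{-m}+e^{2l-\mu^2m/8}.
\]
\end{proposition}

Fix such $l$ and $m$, and set
\[
  \eta:=\frac{7m}{\sqrt n},\qquad
  \theta:=\frac{4\eta}\mu,\qquad
  F:=\sum_{i=1}^n\frac{\eta^2}{\eta^2+s_i(A)^2}.
\]

\subsection{Lower bound on the regularized trace}

\begin{lemma}[Trace bound]\label{lem:trace}
We have $\PP(F\le3m)\le2^{-m}$.
\end{lemma}

\begin{proof}
For $S\subseteq[n]$, define
\[
  G:=(I+\eta^{-2}A^TA)^{-1},\qquad
  R_S:=\Bigl(I+\eta^{-2}\sum_{k\notin S}X_kX_k^T\Bigr)^{-1}.
\]
Then $\tr G=\tr R_\varnothing=F$. The matrix
$R_S-R_\varnothing=\eta^{-2}R_S\bigl(\sum_{k\in S}X_kX_k^T\bigr)R_\varnothing$
has rank at most $|S|$ and lies between $0$ and $I$. Thus
\begin{equation}\label{eq:rank}
  \tr R_S\le F+|S|.
\end{equation}
Let $A_j$ be $A$ with its $j$-th column deleted, so that
$R_{\{j\}}=I-A_j(\eta^2I+A_j^TA_j)^{-1}A_j^T$. The Schur complement formula
and the inequality $R_{\{j\}}\preceq R_S$ give, for $j\in S$,
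\begin{equation}\label{eq:schur}
  G_{jj}^{-1}=1+\eta^{-2}X_j^TR_{\{j\}}X_j\le1+\eta^{-2}X_j^TR_SX_j.
\end{equation}

Let $\cE:=\{F\le3m\}$, and fix $S$ with $|S|=m$. By \eqref{eq:rank},
$\cE\subseteq\{\tr R_S\le4m\}$. Condition on the columns outside $S$, which
determine $R_S$. The right-hand sides of \eqref{eq:schur}, for $j\in S$, are
then independent, and by (C1) their means are at most $1+\eta^{-2}\tr R_S$.
Therefore
\begin{equation}\label{eq:product}
  \EE\Bigl[\one_{\cE}\prod_{j\in S}G_{jj}^{-1}\Bigr]
  \le\EE\Bigl[\one_{\{\tr R_S\le4m\}}
    \prod_{j\in S}\bigl(1+\eta^{-2}X_j^TR_SX_j\bigr)\Bigr]
  \le\Bigl(1+\frac{4m}{\eta^2}\Bigr)^m.
\end{equation}

Each index lies in a fraction $m/n$ of the $m$-element subsets of $[n]$. Two
applications of the inequality of arithmetic and geometric means thus give
\[
  \Bigl(\frac nF\Bigr)^m
  \le\prod_{j=1}^nG_{jj}^{-m/n}
  \le\binom nm^{-1}\sum_{|S|=m}\ \prod_{j\in S}G_{jj}^{-1}.
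\]
Multiply by $\one_{\cE}$ and take expectations. Since $n/F\ge n/(3m)$ on
$\cE$, \eqref{eq:product} yields
\[
  \PP(\cE)\le\Bigl(\frac{3m}n+\frac{12m^2}{n\eta^2}\Bigr)^m
  \le\Bigl(\frac14+\frac{12}{49}\Bigr)^m\le2^{-m}.\qedhere
\]
\end{proof}

\subsection{Construction of the test vectors}

For $j=1,\dots,m$ in turn, let $Q_j$ be the orthogonal projection onto
\[
  V_j:=\{z_1,\dots,z_{j-1},e_j,\dots,e_m\}^\perp,
\]
a subspace of codimension at most $m$, and define
\[
  M_j:=AQ_j,\qquad B_j:=M_j^+,\qquad P_j:=I-M_jB_j,\qquad z_j:=e_j-B_jX_j.
\]
The range of $B_j$ is $(\ker M_j)^\perp\subseteq V_j$. Since $A=M_j$ on $V_j$
and $e_j\perp V_j$, we have
\begin{equation}\label{eq:test}
  Az_j=P_jX_j,\qquad \|z_j\|_2^2=1+\|B_jX_j\|_2^2.
\end{equation}
The vectors $z_j$ are pairwise orthogonal. Indeed, let $i<j$. Then
$z_i\perp e_j$, because $z_i\in e_i+V_i$ and $V_i\perp e_j$. Also
$z_i\perp V_j$ by definition, and $z_j\in e_j+V_j$.

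Call $j\in[m]$ \emph{good} if
\begin{equation}\label{eq:good}
  \mu\|B_j\|_{HS}\|P_jX_j\|_2\le2\|P_j\|_{HS}\|B_jX_j\|_2,
\end{equation}
and let $K$ be the number of good indices.

\begin{lemma}[Many indices are good]\label{lem:good}
We have $\PP(K<2l)\le e^{2l-\mu^2m/8}$.
\end{lemma}

\begin{proof}
For $0\le j\le m$, let $\cF_j$ be generated by the columns $X_k$ with $k\le j$
or $k>m$. Rows $j,\dots,m$ of $Q_j$ vanish, so the product $AQ_j$ does not
involve $X_j,\dots,X_m$. By induction on $j$, the matrices $Q_j,M_j,B_j,P_j$
are $\cF_{j-1}$-measurable and $z_j$ is $\cF_j$-measurable.

The indicator $I_j$ of \eqref{eq:good} is thus $\cF_j$-measurable. As $X_j$ is
independent of $\cF_{j-1}$, Lemma~\ref{lem:trial} gives
$\EE[I_j\mid\cF_{j-1}]\ge\mu^2/4$. From $e^{-I_j}\le1-I_j/2$ we get
$\EE[e^{-I_j}\mid\cF_{j-1}]\le e^{-\mu^2/8}$. Iterating gives
$\EE e^{-K}\le e^{-\mu^2m/8}$, and Markov's inequality finishes the proof.
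\end{proof}

\subsection{Completion of the lower-edge proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
By Lemmas~\ref{lem:trace} and~\ref{lem:good}, it is enough to show that
$\cN(\theta)\ge l$ whenever $F>3m$ and $K\ge2l$. This is immediate if
$\dim\ker A\ge l$, so assume that $\dim\ker A<l\le m$. For every $j\in[m]$,
\[
  \|P_j\|_{HS}^2=n-\dim A(V_j)\le m+\dim\ker A\le2m.
\]
Since $M_jM_j^T=AQ_jA^T\preceq AA^T$, inequality \eqref{eq:pseudo} gives
\[
  3m<F\le\tr(I+\eta^{-2}M_jM_j^T)^{-1}\le2m+\eta^2\|B_j\|_{HS}^2.
\]
Hence $\|B_j\|_{HS}^2>m/\eta^2$. If $j$ is good, then \eqref{eq:test} and
\eqref{eq:good} imply
\[
  \frac{\|Az_j\|_2^2}{\|z_j\|_2^2}
  \le\frac{4\|P_j\|_{HS}^2}{\mu^2\|B_j\|_{HS}^2}
  \le\frac{8\eta^2}{\mu^2}=\frac{\theta^2}2.
\]
Lemma~\ref{lem:count} now gives $\cN(\theta)\ge K/2\ge l$.
\end{proof}

\section{The Bulk Range and Consequences}\label{sec:bulk}

\subsection{A bulk estimate}

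At the scale $\sqrt n$, the coordinate vectors serve as test vectors.

\begin{lemma}[Bulk estimate]\label{lem:bulk}
If $\delta\in(0,1)$ and $1\le l\le(1-\delta)n$, then
\[
  \PP\bigl(s_{n+1-l}(A)>2\sqrt{n/\delta}\bigr)\le e^{-\delta n/2}.
\]
\end{lemma}

\begin{proof}
Put $\theta:=2\sqrt{n/\delta}$ and $D_j:=\min\{1,\|X_j\|_2^2/\theta^2\}$.
Lemma~\ref{lem:count} with $z_j=e_j$ gives $\cN(\theta)\ge n-\sum_jD_j$. The
$D_j$ are independent, and $\EE D_j\le\delta/4$ by (C1). Since $e^x\le1+2x$ on
$[0,1]$, we have $\EE e^{D_j}\le e^{\delta/2}$. By Markov's inequality,
\[
  \PP(\cN(\theta)<l)\le\PP\Bigl(\sum_jD_j>\delta n\Bigr)
  \le e^{-\delta n}e^{\delta n/2}.\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems and the corollary}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:columns}]
By Lemma~\ref{lem:entries}, we only need to prove Theorem~\ref{thm:columns}.
Take $m:=\lceil32tl/\mu^2\rceil$, so that $l\le m\le33tl/\mu^2$.

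If $m\le n/12$, apply Proposition~\ref{prop:edge}. Its threshold is at most
$924\mu^{-3}tl/\sqrt n\le Ctl/\sqrt n$. As $tl\ge1$, its probability bound is
at most
\[
  2^{-32tl}+e^{2l-4tl}\le2e^{-2tl}\le e^{-tl}.
\]

If $m>n/12$, then $n<396tl/\mu^2$, and so
\[
  2\sqrt{\frac n\delta}=\frac{2n}{\sqrt{\delta n}}
  \le\frac{792}{\mu^2\sqrt\delta}\,\frac{tl}{\sqrt n}\le Ct\frac l{\sqrt n}.
\]
Lemma~\ref{lem:bulk} bounds the probability in \eqref{eq:main} by
$e^{-\delta n/2}$. In both cases \eqref{eq:main} holds with $c=\delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rectangular}]
Extend $W$ to an $N\times N$ matrix $\widetilde W$ by appending $N-n$ new
independent columns, each distributed as the first column of $W$. Since
$WW^T\preceq\widetilde W\widetilde W^T$, we have
$s_{n+1-l}(W)\le s_{N+1-d}(\widetilde W)$. Apply Theorem~\ref{thm:columns} to
$\widetilde W$ with index $d$, and use
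\[
  \sqrt{N+1}-\sqrt{n-l+1}=\frac d{\sqrt{N+1}+\sqrt{n-l+1}}\ge\frac d{3\sqrt N}.
  \qedhere
\]
\end{proof}

\end{document}
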